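\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{swlemma}{Switching Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title{Geometric Permutations of Disjoint Balls with Bounded Radius Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that four disjoint balls $A,B,C,D$ in~$\R^d$, of any radii,
  cannot have line transversals in both of the orders $ABCD$
  and~$BADC$. We deduce that the maximum number of geometric
  permutations of disjoint balls whose radii differ by a factor of at
  most~$\gamma$ is $\Theta(\sqrt\gamma)$, with constants that depend
  neither on the number of balls nor on the dimension. The best
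  previous bound was $O(\gamma^{\log\gamma})$, for sufficiently large
  families. We show that such families have in fact at most two
  geometric permutations, and that the threshold size is of order
  $\gamma\log\gamma$. We also find that, in any fixed dimension, the
  Helly number for line transversals to these balls is
  $\Theta(\sqrt\gamma)$.
\end{abstract}

\section{Introduction}

Let $\F$ be a finite family of pairwise disjoint compact convex sets
in~$\R^d$, where $d\ge2$. A line meeting all members of~$\F$ is called
a \emph{line transversal}. Once oriented, it visits the members in
some order, which we write as a string such as~$ABCD$. The opposite
orientation reverses the string, and the two strings together form a
\emph{geometric permutation} of~$\F$. This notion goes back to
Katchalski et al.~\cite{klz}, and counting geometric permutations is a
step in the proof of many Helly-type theorems for lines; see the
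survey by Goodman et al.~\cite{gpw} for background.

For balls, the count depends strongly on whether the radii may vary.
Smorodinsky et al.~\cite{sms} showed that the maximum for $n$ disjoint
balls in fixed dimension is $\Theta(n^{d-1})$. In contrast, Katchalski
et al.~\cite{ksz} and Huang et al.~\cite{hxc} proved that large
families of congruent balls have at most four geometric permutations.
Cheong et al.~\cite{cgn} lowered this to three for all~$n$ and to two
for $n\ge9$, and Ha et al.~\cite{hcgy} obtained two for $n\ge7$.

Between these extremes lie the families whose \emph{radius ratio}, the
largest radius divided by the smallest, is at most a given
number~$\gamma$. For sufficiently large families of this kind, Huang
et al.~\cite{hxc} gave a bound exponential in~$\gamma$, and Zhou and
Suri~\cite{zs} gave the bound $O(\gamma^{\log\gamma})$, which they
improved to two in the plane. To our knowledge these have remained the
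best results. They leave open whether the number of geometric
permutations is polynomial in~$\gamma$, and whether, for large
families in dimension $d\ge3$, it depends on~$\gamma$ at all.

\bigskip

In this paper we answer both questions with tight bounds. Throughout,
balls are closed, families are finite, logarithms are natural, and the
constants hidden in $O$, $\Omega$ and $\Theta$ are absolute. Our main
result is the following.

\begin{theorem}\label{the:main}
  For all $d\ge2$ and $\gamma\ge1$, the maximum number of geometric
  permutations of a family of disjoint balls in~$\R^d$ with radius
  ratio at most~$\gamma$ is $\Theta(\sqrt\gamma)$.
\end{theorem}

\noindent
Large families, on the other hand, behave as if the balls were
congruent.

\begin{theorem}\label{the:two}
  There is an absolute constant $\kappa$ such that every family of at
  least $\kappa\gamma\log(2\gamma)$ disjoint balls in~$\R^d$ with
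  radius ratio at most~$\gamma$ has at most two geometric
  permutations. For all $d\ge2$ and $\gamma\ge1$, some family of
  $\Omega(\gamma\log(2\gamma))$ such balls has at least three.
\end{theorem}

\noindent
Both upper bounds depend on a fact that needs no assumption on the
radii:

\begin{swlemma}
  Four disjoint balls $A$, $B$, $C$, $D$ in~$\R^d$ cannot have both a
  line transversal with order~$ABCD$ and one with order~$BADC$.
\end{swlemma}

\noindent
The lemma fails for general convex sets, which can realize any two
orders in~$\R^3$~\cite{ak}. For congruent balls it is due to Cheong et
al.~\cite{cgn}. Ha et al.~\cite{hcgy} reproved that case by showing
that each of the two orders forces an inequality between distances of
centers, and that the two inequalities contradict each other. Their
inequality is false for unequal radii. In Section~\ref{sec:switching}
we obtain contradictory inequalities in coordinates adapted to the two
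lines, after shrinking the balls until they are tangent to both.
Shrinking to a critical position is a classical device of
Klee~\cite{klee} and Hadwiger~\cite{hadwiger}, also used
in~\cite{hcgy}.

Before that, we derive the two upper bounds. The lemma implies that
when two orders differ in more than one pair, some ball jumps over two
others, and so some ball must move appreciably along the line. This
gives the bound of Theorem~\ref{the:two} in Section~\ref{sec:two}, and
it turns Theorem~\ref{the:main} into a packing problem that we solve
in Section~\ref{sec:sqrt}.

\bigskip

Section~\ref{sec:lower} contains the matching constructions and an
application. Let $h(d,\gamma)$ be the least~$h$ such that a family of
disjoint balls in~$\R^d$ with radius ratio at most~$\gamma$ has a line
transversal whenever every $h$ or fewer of its members do.
Danzer~\cite{danzer} proved $h(2,1)=5$, and Cheong et al.~\cite{cghp}
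proved $h(d,1)\le4d-1$, which Colin de Verdi\`ere et al.~\cite{cgg}
improved to $4d-2$ for $d\ge6$. We determine how this Helly number
grows with~$\gamma$, and show that for large families it does not grow
at all.

\begin{theorem}\label{the:helly}
  The number $h(d,\gamma)$ is $\Omega(\sqrt\gamma)$ and
  $O(d\sqrt\gamma)$. Moreover, a family of more than
  $(401\gamma^2)^d$ disjoint balls in~$\R^d$ with radius ratio at
  most~$\gamma$ has a line transversal whenever every $4d$ of its
  members do.
\end{theorem}

\section{At most two geometric permutations}
\label{sec:two}

We write $c_X$ and $r_X$ for the center and the radius of a ball~$X$,
and $v_\ell$ for the unit direction vector of an oriented line~$\ell$.
The \emph{position} of~$X$ along~$\ell$ is $z_\ell(X)=v_\ell\cdot
c_X$. A transversal meets disjoint balls in the order of increasing
position. Two oriented transversals \emph{switch} a pair of balls if
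they meet it in opposite orders.

We begin with a single line. Inequality~\eqref{eq:basic} below, and
its combination with the triangle inequality, extend to unequal radii
a computation of Ha et al.~\cite[Section~3]{hcgy}. Part~(ii) extends
the observation of Katchalski et al.~\cite{ksz} that transversals pass
close to the midpoint of a switched pair of unit balls.

\begin{lemma}\label{lem:one-line}
  Let $\ell$ be an oriented transversal to a family of disjoint balls.
  \begin{enumerate}
  \item[(i)] An interval of length $\rho$ contains the positions of at
    most two balls of radius at least~$\rho$. Hence an interval of
    length~$s$ contains the positions of at most $2s/\rho+2$ such
    balls.
  \item[(ii)] For distinct balls $X$ and $Y$, the point
    $p_{XY}=(r_Yc_X+r_Xc_Y)/(r_X+r_Y)$ is at distance at most
    $\sqrt{r_Y/r_X}\,|z_\ell(X)-z_\ell(Y)|$ from~$\ell$.
  \end{enumerate}
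\end{lemma}
\begin{proof}
  Let $e_X$ be the vector to $c_X$ from its closest point on~$\ell$.
  As $|e_X|\le r_X$, we can append a coordinate to $e_X/r_X$ to obtain
  a unit vector $y_X\in\R^{d+1}$. For distinct $X$ and $Y$ we have
  \[
  (z_\ell(X)-z_\ell(Y))^2+|r_Xy_X-r_Yy_Y|^2\ge|c_X-c_Y|^2>(r_X+r_Y)^2.
  \]
  Since $(r_X+r_Y)^2-|r_Xy_X-r_Yy_Y|^2=r_Xr_Y|y_X+y_Y|^2$, this gives
  \begin{equation}\label{eq:basic}
    |z_\ell(X)-z_\ell(Y)|>\sqrt{r_Xr_Y}\,|y_X+y_Y|.
  \end{equation}
  Any three unit vectors satisfy
  \begin{equation}\label{eq:three}
    |y_1+y_2|+|y_2+y_3|+|y_3+y_1|\ge2,
  \end{equation}
  because $2y_1=(y_1+y_2)-(y_2+y_3)+(y_3+y_1)$. For three balls of
  radius at least~$\rho$, the three distances between their positions
  therefore add up to more than~$2\rho$, which proves~(i). The
  distance from $p_{XY}$ to~$\ell$ is
  \[
  \frac{|r_Ye_X+r_Xe_Y|}{r_X+r_Y}\le\frac{r_Xr_Y}{r_X+r_Y}\,|y_X+y_Y|
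  \le r_Y|y_X+y_Y|,
  \]
  and (ii) follows from Inequality~\eqref{eq:basic}.
\end{proof}

For the rest of this section and all of the next, $\F$ is a family of
disjoint balls with radius ratio at most~$\gamma$ and with $N\ge2$
geometric permutations. We scale and translate so that a smallest
ball~$X_0$ has radius one and is centered at the origin. Every
transversal~$\ell$ meets $X_0$, so for each $X\in\F$,
\begin{equation}\label{eq:perp}
  |c_X-z_\ell(X)v_\ell|\le r_X+1\le2r_X.
\end{equation}
Let $\LL$ consist of one transversal for each geometric permutation.
We orient one line $\ell_0\in\LL$ arbitrarily, orient the others so
that $v_\ell\cdot v_{\ell_0}\ge0$, and set
\[
\theta=\max_{\ell\in\LL}|v_\ell-v_{\ell_0}|,\qquad\text{so that}\quad
0<\theta\le\sqrt2 .
\]

\begin{lemma}\label{lem:spread}
  If every line of $\LL$ passes within distance $\rho$ of a point $p$
  and within distance $\rho'$ of a point~$p'$, then
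  $\theta|p-p'|\le3(\rho+\rho')$. Furthermore, for $X\in\F$ and
  $\ell,\ell'\in\LL$,
  \begin{equation}\label{eq:shift}
    \theta|c_X|\le6r_X\qquad\text{and}\qquad
    |z_\ell(X)-z_{\ell'}(X)|\le16\theta r_X.
  \end{equation}
\end{lemma}
\begin{proof}
  Assume $p\ne p'$, and let $\psi_\ell\in[0,\pi/2]$ be the angle
  between $\ell$ and the line~$pp'$. Then
  $\sin\psi_\ell\le(\rho+\rho')/|p-p'|$. The angle between $v_\ell$
  and $v_{\ell_0}$ is at most~$\pi/2$, so it equals the angle between
  the unoriented lines and is at most $\psi_\ell+\psi_{\ell_0}$. Hence
  \[
  |v_\ell-v_{\ell_0}|\le2\sin(\psi_\ell/2)+2\sin(\psi_{\ell_0}/2)
  \le\sqrt2(\sin\psi_\ell+\sin\psi_{\ell_0}),
  \]
  and the first claim follows. Applied to $c_X$ and the origin, it
  gives $\theta|c_X|\le3(r_X+1)\le6r_X$. Finally, the vector
  $u=v_\ell-v_{\ell'}$ satisfies $|u|\le2\theta$ and $u\cdot
  v_\ell=|u|^2/2$. By Inequality~\eqref{eq:perp},
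  $|u\cdot c_X|\le2\theta^2|c_X|+4\theta r_X\le16\theta r_X$.
\end{proof}

The \emph{parity} of a line $\ell\in\LL$ is the parity of the number
of pairs switched by $\ell$ and~$\ell_0$. The next lemma is the only
place where the switching lemma enters the two upper bounds.

\begin{lemma}\label{lem:move}
  For any two distinct lines $\ell,\ell'\in\LL$ of equal parity there
  are balls $A,B\in\F$, possibly equal, such that
  $s=|z_\ell(A)-z_{\ell'}(A)|$ satisfies
  \begin{gather}
    r_B\le\min\{r_A,4s\},\qquad|z_\ell(A)-z_\ell(B)|\le4s,
    \label{eq:partner}\\
    \max\{1,\ \theta|z_\ell(A)|,\ \theta|z_{\ell'}(A)|\}\le30s.
    \label{eq:move}
  \end{gather}
  Consequently, if $N\ge3$ then $\theta\ge1/(64\gamma)$.
\end{lemma}
\begin{proof}
  The number of pairs switched by $\ell$ and $\ell'$ is even and
  non-zero. Suppose that these pairs are pairwise disjoint. A ball
  lying between the two members of a switched pair is switched with
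  one of them, so each switched pair is then consecutive on both
  lines. Two such pairs contradict the switching lemma.

  Thus some ball $X$ is switched with two others, $Y$ and~$Z$. Among
  these three, let $A$ be a ball whose position changes most, and let
  $B$ be a smallest ball. The difference between the positions of $X$
  and~$Y$ changes sign, and it changes by at most~$2s$. It is
  therefore at most~$2s$ in absolute value on both lines, and the same
  holds for $X$ and~$Z$. So on each line the three positions lie in an
  interval of length~$4s$, and Lemma~\ref{lem:one-line}(i) yields
  $1\le r_B\le4s$. This proves~\eqref{eq:partner}.
  By~\eqref{eq:shift},
  \[
  \theta|z_\ell(A)|\le\theta|c_B|+4\theta s\le6r_B+6s\le30s,
  \]
  and likewise for $\ell'$, proving~\eqref{eq:move}. If $N\ge3$, two
  lines have equal parity, and for them $1\le4s\le64\theta
  r_A\le64\theta\gamma$.
\end{proof}

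\begin{proof}[Proof of the upper bound in Theorem~\ref{the:two}]
  Suppose $N\ge3$. We count the balls by their position~$z$
  along~$\ell_0$, using Lemma~\ref{lem:one-line}(i). At most
  $4/\theta+2$ balls have $|z|\le1/\theta$. For $j\ge0$, the balls
  with $2^j/\theta<|z|\le2^{j+1}/\theta$ have radius greater
  than~$2^j/6$ by~\eqref{eq:shift}. There are at most $24/\theta+4$ of
  them, and none if $2^j\ge6\gamma$. So $|\F|=O(\log(2\gamma)/\theta)$,
  which is $O(\gamma\log(2\gamma))$ by Lemma~\ref{lem:move}.
\end{proof}

\section{The square-root bound}
\label{sec:sqrt}

For each pair of lines of equal parity, fix balls $A$ and $B$ as in
Lemma~\ref{lem:move}, and call $A$ \emph{mobile}. Let $\M$ be the set
of mobile balls and $m=|\M|$. The position of $X_0$ is always zero, so
$X_0\notin\M$. We will use the positions of the mobile balls, suitably
rescaled, as coordinates on~$\LL$. Lines of equal parity are far apart
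in these coordinates, so it will suffice to bound a volume. We set
\[
L=\log(2\gamma)\qquad\text{and}\qquad\Lambda=\log(4/\theta)>1,
\]
and first bound the number of coordinates.

\begin{lemma}\label{lem:mobile}
  Every mobile ball $A$ satisfies $|c_A|\le482r_A$, and
  $m=O(1+L/\Lambda)$.
\end{lemma}
\begin{proof}
  Let $\ell$, $\ell'$, $B$ and $s$ witness that $A$ is mobile. We have
  $s\le16\theta r_A$ by~\eqref{eq:shift}, so $|z_\ell(A)|\le480r_A$
  by~\eqref{eq:move}, and $|c_A|\le482r_A$ by~\eqref{eq:perp}.

  We claim that, for every $R$, the positions along~$\ell_0$ of the
  mobile balls of radius at most~$R$ lie in an interval of length
  $O(\sqrt\theta R)$. For $\theta\ge1/64$ this follows from what we
  just proved, so let $\theta<1/64$. Then $r_B\le4s\le64\theta
  r_A<r_A$, and in particular $B\ne A$. By~\eqref{eq:shift}
  and~\eqref{eq:partner}, the positions of $A$ and $B$ along
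  \emph{any} line of~$\LL$ differ by at most
  \[
  4s+16\theta(r_A+r_B)\le96\theta r_A.
  \]
  By Lemma~\ref{lem:one-line}(ii), every line of $\LL$ passes within
  distance $768\theta^{3/2}r_A$ of the point $p_A=p_{AB}$. Since $p_A$
  lies on the segment $c_Ac_B$, we also have
  $|v_{\ell_0}\cdot p_A-z_{\ell_0}(A)|\le96\theta r_A$. If $A$ and
  $A'$ are mobile and have radius at most~$R$, then
  Lemma~\ref{lem:spread} gives $|p_A-p_{A'}|=O(\sqrt\theta R)$, and
  the claim follows.

  By the claim and Lemma~\ref{lem:one-line}(i), only $O(1)$ mobile
  balls have their radius in $[\sqrt\theta R/2,R]$. The endpoints of
  this range have ratio $e^{\Lambda/2}$, so at most $1+2L/\Lambda$
  such ranges cover $[1,\gamma]$.
\end{proof}

For $A\in\M$, let $g_A=|c_A|-r_A$ be the distance from the origin
to~$A$. As $A$ is disjoint from~$X_0$, we have $g_A>1$. We call $A$
\emph{special} if $g_A<2$ and $|c_A|>36$. The square root in
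Theorem~\ref{the:main} comes from the following lemma.

\begin{lemma}\label{lem:det}
  At most two balls are special. For any $k\ge1$ mobile balls, the
  vectors $a_A=c_A/\sqrt{g_A|c_A|}$ span a parallelotope of
  $k$-dimensional volume at most $3^k\sqrt{482\gamma}$.
\end{lemma}
\begin{proof}
  Let $n_A=c_A/|c_A|$. For distinct mobile balls $X$ and $Y$ with
  $|c_X|\ge|c_Y|$, disjointness gives
  \begin{align*}
    |c_X||c_Y|\,|n_X+n_Y|^2&=(|c_X|+|c_Y|)^2-|c_X-c_Y|^2\\
    &\le(|c_X|+|c_Y|)^2-(r_X+r_Y)^2\le4|c_X|(g_X+g_Y),
  \end{align*}
  that is,
  \begin{equation}\label{eq:antipodal}
    |n_X+n_Y|\le2\sqrt{(g_X+g_Y)/|c_Y|}.
  \end{equation}
  For two special balls the right-hand side is less than~$2/3$, so
  three special balls would violate Inequality~\eqref{eq:three}.

  Now number the $k$ given balls so that $|c_1|\ge\dots\ge|c_k|$, and
  let $G_j=\min\{g_1,\dots,g_j\}$. For $j\ge2$, choose $i<j$ with
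  $g_i=G_{j-1}$. By Inequality~\eqref{eq:antipodal}, the distance from
  $a_j=\sqrt{|c_j|/g_j}\;n_j$ to the span of $a_1,\dots,a_{j-1}$ is at
  most
  \[
  \sqrt{|c_j|/g_j}\;|n_i+n_j|\le2\sqrt{1+G_{j-1}/g_j}
  \le3\sqrt{G_{j-1}/G_j}.
  \]
  The volume is the product of these distances and of
  $|a_1|=\sqrt{|c_1|/G_1}$. The product telescopes and is at most
  $3^{k-1}\sqrt{|c_1|/G_k}$. Finally, $G_k>1$, and $|c_1|\le482\gamma$
  by Lemma~\ref{lem:mobile}.
\end{proof}

We can now define the coordinates. For $A\in\M$, $z\in\R$ and
$v\in\R^d$, let
\[
\delta_A(z)=\max\Big\{1,\ \theta|z|,\ \theta\sqrt{(g_A-1)|c_A|}\Big\}
\qquad\text{and}\qquad
f_A(v)=31\int_0^{v\cdot c_A}\frac{dz}{\delta_A(z)}.
\]
Let $K\subset\R^d$ be the ball of radius $\theta$ around $v_{\ell_0}$;
it contains $v_\ell$ for every $\ell\in\LL$. For $I\subseteq\M$, let
$f_I=(f_A)_{A\in I}$, and let $V_I$ be the $|I|$-dimensional volume of
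$f_I(K)$, with $V_\emptyset=1$.

\begin{lemma}\label{lem:packing}
  We have $N\le2\sum_{I\subseteq\M}V_I$.
\end{lemma}
\begin{proof}
  Let $\ell\neq\ell'$ have equal parity, let $A$ be the mobile ball
  chosen for them, and let $s=|z_\ell(A)-z_{\ell'}(A)|$. By
  Inequality~\eqref{eq:perp},
  \[
  z_\ell(A)^2\ge|c_A|^2-(r_A+1)^2\ge(g_A-1)|c_A|.
  \]
  Together with~\eqref{eq:move}, this shows that $\delta_A(z)\le30s$
  for all $z$ between $z_\ell(A)$ and $z_{\ell'}(A)$. Hence
  $|f_A(v_\ell)-f_A(v_{\ell'})|>1$. The unit cubes
  $f_\M(v_\ell)+[0,1]^m$, for the lines $\ell$ of one parity, are
  therefore pairwise disjoint. They lie in $f_\M(K)+[0,1]^m$, and this
  set has volume $\sum_IV_I$ by a Steiner-type formula, which we
  verify in Appendix~\ref{sec:steiner} (Lemma~\ref{lem:steiner}).
\end{proof}

\begin{lemma}\label{lem:volumes}
  There are absolute constants $\kappa_1,\kappa_2\ge1$ such that every
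  $I\subseteq\M$ of size $k\ge1$ satisfies
  \[
  V_I\le\big(\kappa_1/\sqrt k\big)^k\sqrt\gamma\qquad\text{and}\qquad
  V_I\le(\kappa_2L/\theta)^k.
  \]
\end{lemma}
\begin{proof}
  For $v\in K$ we have $|v\cdot c_A|\le3|c_A|\le18\gamma/\theta$
  by~\eqref{eq:shift}. Thus $|f_A(v)|\le31(1+\log(18\gamma))/\theta$,
  which gives the second bound.

  For the first, let $E$ be the span of the vectors $c_A$, $A\in I$,
  and let $K'$ be the orthogonal projection of $K$ to~$E$. Then $K'$
  is a ball of radius~$\theta$ and $f_I(K)=f_I(K')$. The map $f_I$ is
  continuously differentiable, so $V_I=0$ if $\dim E<k$. Otherwise
  $f_I$ is injective on~$E$, and its Jacobian is, in absolute value,
  $31^k$ times the volume spanned by the $c_A$ divided by
  $\prod_{A\in I}\delta_A(v\cdot c_A)$. By Lemma~\ref{lem:det},
  \begin{equation}\label{eq:jacobian}
    V_I\le93^k\sqrt{482\gamma}\;\theta^{-k}
    \int_{K'}\prod_{A\in I}h_A(v)\,dv,
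    \qquad\text{where}\quad
    h_A(v)=\frac{\theta\sqrt{g_A|c_A|}}{\delta_A(v\cdot c_A)}.
  \end{equation}
  If $g_A\ge2$, then $h_A\le\sqrt{g_A/(g_A-1)}\le\sqrt2$. If $g_A<2$
  and $|c_A|\le36$, then $h_A\le\theta\sqrt{72}\le12$. So $h_A\le12$
  unless $A$ is special. Let $\omega_k$ be the volume of the
  $k$-dimensional unit ball, with $\omega_0=1$. For a special
  ball~$A$, we slice $K'$ orthogonally to $c_A$ and find
  \[
  \int_{K'}h_A^2\,dv\le\frac{\omega_{k-1}\theta^{k-1}}{|c_A|}
  \int_{-\infty}^{\infty}
  \frac{\theta^2g_A|c_A|}{\max\{1,\theta|z|\}^2}\,dz
  =4g_A\omega_{k-1}\theta^k\le8\omega_{k-1}\theta^k.
  \]
  As at most two balls are special, the Cauchy--Schwarz inequality
  bounds the integral in~\eqref{eq:jacobian} by
  $12^k\theta^k\max\{\omega_k,8\omega_{k-1}\}$. The first bound now
  follows from $\omega_k\le(2\pi e/k)^{k/2}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{the:main}]
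  By Lemma~\ref{lem:packing} we must show that
  $\sum_IV_I=O(\sqrt\gamma)$. Let $m_0$ be a large absolute constant.
  If $m\le m_0$, the sum has at most $2^{m_0}$ terms, and each is
  $O(\sqrt\gamma)$ by Lemma~\ref{lem:volumes}. Assume then that
  $m>m_0$. For $m_0$ large enough, Lemma~\ref{lem:mobile} gives
  $m=O(L/\Lambda)$, and therefore $m=O(L)$ and $\Lambda=O(L/m)$.

  Let $k_0=(2e\kappa_1m)^{2/3}$. By the first bound of
  Lemma~\ref{lem:volumes}, the sets of size $k\ge k_0$ contribute at
  most
  \[
  \sum_{k\ge k_0}\binom mk\Big(\frac{\kappa_1}{\sqrt k}\Big)^k\sqrt\gamma
  \le\sum_{k\ge k_0}\Big(\frac{e\kappa_1m}{k^{3/2}}\Big)^k\sqrt\gamma
  \le\sum_{k\ge1}2^{-k}\sqrt\gamma=\sqrt\gamma.
  \]
  By the second bound, the smaller sets contribute at most
  $(1+\kappa_2mL/\theta)^{k_0}$. The logarithm of this number is
  \[
  O\big(m^{2/3}(\log L+\Lambda)\big)
  =O\big(L^{2/3}\log L+L/m^{1/3}\big).
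  \]
  Since $m>m_0$ and $L=\Omega(m_0)$, this is at most $L/2$ if $m_0$ is
  large enough. The smaller sets then contribute at most
  $e^{L/2}=\sqrt{2\gamma}$.
\end{proof}

\section{Proof of the switching lemma}
\label{sec:switching}

We first describe the balls tangent to two skew lines. Each receives
two angles and a weight, in such a way that the product of two weights
is small for a pair that is not switched and large for a pair that is.

\begin{lemma}\label{lem:angles}
  Let $\ell$ and $\ell'$ be oriented skew lines in $\R^3$. To every
  ball $X$ tangent to both we can assign numbers
  $u_X,w_X\in(-\pi/4,\pi/4)$ and $\lambda_X>0$ so that the following
  holds for any two disjoint such balls $X$ and~$Y$.
  \begin{enumerate}
  \item[(i)] If both lines meet $X$ before $Y$, then
    $\lambda_X\lambda_Y\cos(w_Y-w_X)<\sin(u_Y-u_X)$.
  \item[(ii)] If the lines switch $X$ and $Y$, then
    $\cos(u_Y-u_X)<\lambda_X\lambda_Y|\sin(w_Y-w_X)|$.
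  \end{enumerate}
\end{lemma}
\begin{proof}
  After a similarity, $\ell$ and $\ell'$ are parameterized by
  $(t\cos\alpha,t\sin\alpha,1)$ and $(t\cos\alpha,-t\sin\alpha,-1)$
  and oriented by increasing~$t$, where $0<\alpha<\pi/2$. Let
  $\tau=\tan\alpha$, and write the center of a ball~$X$ as
  \[
  c_X=(\xi_X/\sin\alpha,\ \eta_X/\cos\alpha,\ \zeta_X).
  \]
  Its squared distances to the two lines are
  $(\xi_X-\eta_X)^2+(\zeta_X-1)^2$ and
  $(\xi_X+\eta_X)^2+(\zeta_X+1)^2$. If $X$ is tangent to both, we thus
  have $\zeta_X=-\xi_X\eta_X$ and $r_X^2=(1+\xi_X^2)(1+\eta_X^2)$. The
  positions of $X$ are
  \begin{equation}\label{eq:positions}
    z_\ell(X)=\xi_X/\tau+\tau\eta_X\qquad\text{and}\qquad
    z_{\ell'}(X)=\xi_X/\tau-\tau\eta_X.
  \end{equation}
  We define $u_X$, $w_X$ and $\lambda_X$ by
  \[
  \xi_X=\tan2u_X,\qquad\eta_X=\tan2w_X,\qquad
  \lambda_X^2=\tau\,\frac{\cos2u_X}{\cos2w_X},
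  \]
  and note that $r_X=1/(\cos2u_X\cos2w_X)$.

  Consider two disjoint balls $X$ and $Y$ tangent to both lines. The
  angles $a=|u_X-u_Y|$ and $b=|w_X-w_Y|$ lie in $[0,\pi/2)$. We set
  \begin{equation}\label{eq:PQ}
    P=\frac{|\xi_X-\xi_Y|}{\tau}
    =\frac{\sqrt{r_Xr_Y}}{\lambda_X\lambda_Y}\sin2a,\qquad
    Q=\tau|\eta_X-\eta_Y|=\sqrt{r_Xr_Y}\,\lambda_X\lambda_Y\sin2b.
  \end{equation}
  The vector $q_X=(1,\xi_X,\eta_X,\xi_X\eta_X)$ has length $r_X$, and
  \[
  q_X\cdot q_Y=(1+\xi_X\xi_Y)(1+\eta_X\eta_Y)=r_Xr_Y\cos2a\cos2b.
  \]
  Since $1/\sin^2\alpha=1+1/\tau^2$ and $1/\cos^2\alpha=1+\tau^2$, we
  have $|c_X-c_Y|^2=P^2+Q^2+|q_X-q_Y|^2$. The condition
  $|c_X-c_Y|>r_X+r_Y$ therefore reads
  \[
  P^2+Q^2>2r_Xr_Y(1+\cos2a\cos2b).
  \]
  Adding and subtracting $2PQ=2r_Xr_Y\sin2a\sin2b$, we obtain
  \[
  (P+Q)^2>4r_Xr_Y\cos^2(a-b)\qquad\text{and}\qquad
  (P-Q)^2>4r_Xr_Y\cos^2(a+b).
  \]
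  We take square roots and average:
  \begin{equation}\label{eq:max}
    \max\{P,Q\}>\sqrt{r_Xr_Y}\,\big(\cos(a-b)+\cos(a+b)\big)
    =2\sqrt{r_Xr_Y}\cos a\cos b.
  \end{equation}
  If both lines meet $X$ before $Y$, then~\eqref{eq:positions} shows
  that $u_X<u_Y$ and $P>Q$, and (i) follows from~\eqref{eq:PQ}
  and~\eqref{eq:max}. If the lines switch $X$ and~$Y$, then $Q>P$, and
  (ii) follows in the same way.
\end{proof}

\begin{proof}[Proof of the switching lemma]
  Suppose that $\ell$ has order $ABCD$ and $\ell'$ has order~$BADC$.
  We enlarge the balls slightly, keeping them disjoint, so that both
  lines meet their interiors. If $d=2$ we extend the disks to balls
  in~$\R^3$ with the same centers and radii, and if $d>3$ we intersect
  the balls with a three-dimensional affine subspace containing both
  lines. After a small perturbation the lines are skew.

  Next we shrink each ball by a homothety centered at one of its
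  points on~$\ell$, until it is tangent to~$\ell'$. We then shrink it
  about this point of tangency until it is also tangent to~$\ell$.
  The radii remain positive because the lines are disjoint. Each new
  ball is contained in the old one, so the balls are still disjoint
  and both orders are unchanged. Lemma~\ref{lem:angles} now applies.

  Write $u_{XY}=u_Y-u_X$ and $w_{XY}=w_Y-w_X$. All these differences
  lie in $(-\pi/2,\pi/2)$, so their cosines are positive. We use the
  identity
  \begin{equation}\label{eq:identity}
    \sin(t_2-t_1)\sin(t_4-t_3)
    =\cos(t_3-t_1)\cos(t_4-t_2)-\cos(t_4-t_1)\cos(t_3-t_2).
  \end{equation}
  It expresses $\sin w_{AB}\sin w_{CD}$ as the difference of the
  positive numbers $\cos w_{AC}\cos w_{BD}$ and $\cos w_{AD}\cos
  w_{BC}$. We can therefore choose $\{X,Y\}=\{C,D\}$ such that
  \[
  |\sin w_{AB}\sin w_{CD}|\le\cos w_{AX}\cos w_{BY}.
  \]
  The pairs $\{A,B\}$ and $\{C,D\}$ are switched, while both lines
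  meet $A$ before~$X$ and $B$ before~$Y$. With
  $\lambda=\lambda_A\lambda_B\lambda_C\lambda_D$,
  Lemma~\ref{lem:angles} yields
  \[
  \cos u_{AB}\cos u_{CD}<\lambda\,|\sin w_{AB}\sin w_{CD}|
  \le\lambda\cos w_{AX}\cos w_{BY}<\sin u_{AX}\sin u_{BY}.
  \]
  But a second application of~\eqref{eq:identity} gives
  \[
  \sin u_{AX}\sin u_{BY}
  =\cos u_{AB}\cos u_{XY}-\cos u_{AY}\cos u_{XB}
  <\cos u_{AB}\cos u_{CD},
  \]
  a contradiction.
\end{proof}

\section{Lower bounds and Helly numbers}
\label{sec:lower}

\subsection{Small disks along a large one}

It suffices to construct the examples in the plane. Indeed, if we
replace disjoint disks by balls in~$\R^d$ with the same centers and
radii, then every planar transversal survives, and every transversal
to two or more of the balls projects to a transversal of the
corresponding disks. We may also assume $\gamma\ge108$. For smaller
$\gamma$, the only thing needed is a family with three geometric
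permutations, and three unit disks that almost touch pairwise form
one.

Let $k=\lfloor\sqrt{\gamma/27}\rfloor\ge2$, and set $\rho=27k^2$ and
$\alpha=3/\rho$. For $|j|\le2k$, let $B_j$ be the unit disk with
center $\rho(\sin j\alpha,\cos j\alpha)$. These disks are disjoint,
since $2\rho\sin(\alpha/2)>2$. Let $A$ be a disk centered at the
origin, with a radius $R\in[1,\rho-1)$ to be chosen below. It is
disjoint from every~$B_j$, and the radius ratio is at most~$\gamma$.

Let $\ell(\beta,h)$ be the line $x\sin\beta+y\cos\beta=h$, with
direction $(\cos\beta,-\sin\beta)$. Along this line $A$ has position
zero and $B_j$ has position $\rho\sin(j\alpha-\beta)$. The signed
distance from the line to the center of~$B_j$ is
\[
\sigma_j=\rho\cos(j\alpha-\beta)-h.
\]
If $|\beta|\le k\alpha$ and $h=R$, then
$\sigma_j\ge\rho-\rho(3k\alpha)^2/2-R>-1/2$. Hence
\begin{equation}\label{eq:tangent}
  \text{for $|\beta|\le k\alpha$, the tangent $\ell(\beta,R)$ to $A$
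    meets $B_j$ if and only if $\rho\cos(j\alpha-\beta)\le R+1$.}
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{the:main}]
  Take $R=\rho\cos(\alpha/2)-1$. For $-k\le i<k$, the line
  $\ell_i=\ell((i+\frac12)\alpha,R)$ is a transversal
  by~\eqref{eq:tangent}. It meets the disks $B_j$ in the order of
  their indices, and it meets $A$ between $B_i$ and~$B_{i+1}$. This
  gives $2k=\Omega(\sqrt\gamma)$ geometric permutations.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{the:two}]
  From the previous example keep only $A$, $B_0$ and~$B_1$, on which
  $\ell_{-1}$, $\ell_0$ and $\ell_1$ induce three distinct geometric
  permutations. Let $x_j=3\rho(1+5\alpha)^j$. We add the disk with
  center $(x_j,R)$ and radius $2\alpha x_j=18(1+5\alpha)^j$ for every
  $j\ge0$ for which this radius is at most~$\rho$. There are at least
  $(\rho/15)\log(\rho/18)=\Omega(\gamma\log\gamma)$ new disks.

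  Since $(1+5\alpha)(1-2\alpha)>1+2\alpha$ and
  $x_0(1-2\alpha)>\rho+1$, the new disks project to disjoint intervals
  of the $x$-axis, to the right of the three old ones. For
  $|\beta|\le3\alpha/2$, the distance from $(x_j,R)$ to
  $\ell(\beta,R)$ is
  \[
  |x_j\sin\beta-R(1-\cos\beta)|
  \le\tfrac32\alpha x_j+\tfrac98\rho\alpha^2\le2\alpha x_j.
  \]
  So the three lines are transversals to the enlarged family.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{the:helly}]
  Take all the disks $B_j$, and $R=\rho\cos\alpha-1$. For $|j|\le k$,
  the line $\ell(j\alpha,R)$ meets every disk except~$B_j$,
  by~\eqref{eq:tangent}. Any $2k$ or fewer of the disks therefore have
  a transversal.

  A line meeting $A$ has the form $\ell(\beta,h)$ with
  $|\beta|\le\pi/2$ and $h\le R$. If $|\beta|\le2k\alpha$, then
  $|j\alpha-\beta|\le\alpha/2$ for some~$j$, so $\sigma_j>1$ and the
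  line misses~$B_j$. Otherwise, as $\rho(2k\alpha)^2=4/3$ and
  $2k\alpha\le1/9$,
  \[
  |\sigma_{2k}-\sigma_{-2k}|=2\rho\sin(2k\alpha)|\sin\beta|
  \ge2\rho\sin^2(2k\alpha)>2,
  \]
  and the line misses $B_{2k}$ or~$B_{-2k}$. The whole family has no
  transversal, and so $h(d,\gamma)>2k$.
\end{proof}

\subsection{Upper bounds on Helly numbers}

We pass from geometric permutations to Helly numbers as Colin de
Verdi\`ere et al.~\cite{cgg} did for congruent balls. This requires
two known results.

\begin{lemma}[Borcea et al.~\cite{bgp}]\label{lem:bgp}
  The line transversals realizing a given geometric permutation of two
  or more disjoint balls in~$\R^d$ form a contractible set.
\end{lemma}

\begin{lemma}[{\cite[Theorem~1]{cgg}}]\label{lem:cgg}
  Consider a finite family of open subsets of a connected non-compact
  manifold of dimension~$k$. Assume that the intersection of every
  subfamily has at most $N$ connected components, each with the
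  rational homology of a point. If the family has empty intersection,
  then so does a subfamily of size at most $N(k+1)$.
\end{lemma}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{the:helly}]
  Let $\F$ be a family of disjoint balls with radii in $[1,\gamma]$
  and without a transversal, and let $X_1,X_2\in\F$ be two balls whose
  centers are farthest apart. For $X\in\F$, let $X^+$ be the
  concentric ball of radius $r_X+\eps$. We choose $0<\eps<1/24$ so
  small that the enlarged balls are disjoint and, by compactness,
  still have no transversal. Their radius ratio is at most~$\gamma$.
  Let $N$ be the largest number of geometric permutations of a family
  of enlarged balls that includes $X_1^+$ and~$X_2^+$.

  For $X\in\F$, let $U_X$ be the set of unoriented lines meeting the
  interiors of $X_1^+$, $X_2^+$ and~$X^+$. These are open subsets of
  the space of lines, a connected non-compact manifold of
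  dimension~$2d-2$. Any intersection of sets $U_X$ splits, by
  geometric permutation, into at most $N$ disjoint non-empty open
  pieces. A compact subset of a piece consists of transversals to
  slightly smaller closed balls, so by Lemma~\ref{lem:bgp} it lies in
  a contractible subset of that piece. Each piece is therefore
  connected and has the homology of a point. By Lemma~\ref{lem:cgg},
  some $N(2d-1)$ or fewer of the sets $U_X$ have empty intersection.
  Adding $X_1$ and $X_2$ to the corresponding balls, we obtain at most
  \[
  N(2d-1)+2
  \]
  members of $\F$ without a transversal. By Theorem~\ref{the:main},
  this is $O(d\sqrt\gamma)$.

  Now let $|\F|>(401\gamma^2)^d$. The unit balls around the centers
  are disjoint, so a comparison of volumes shows that
  $|c_{X_1}-c_{X_2}|\ge400\gamma^2$. Suppose that a family of enlarged
  balls including $X_1^+$ and $X_2^+$ has three or more geometric
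  permutations, and define $\theta$ for this family. The first claim
  of Lemma~\ref{lem:spread} is invariant under scaling, and gives
  \[
  \theta\le\frac{6(\gamma+\eps)}{400\gamma^2}<\frac1{64\gamma},
  \]
  contradicting Lemma~\ref{lem:move}. Hence $N\le2$, and at most $4d$
  members of~$\F$ already have no transversal.
\end{proof}

\section{Concluding remarks}

For disjoint balls, geometric permutations correspond to the connected
components of the space of line transversals~\cite{bgp}.
Theorem~\ref{the:main} therefore also replaces the bound
$O(\gamma^{\log\gamma})$ given in~\cite{bgp} for the number of these
components by the tight bound $\Theta(\sqrt\gamma)$.

The switching lemma has a consequence for unrestricted radii as well.
Applied with both orientations of the second line, it shows that the
permutation taking the order of one transversal to that of another
avoids the patterns $2143$ and~$3412$. By a theorem of
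Stankova~\cite{stankova}, such a permutation is the union of an
increasing and a decreasing subsequence. It is determined by the
places and the values of the increasing one, so $n$ disjoint balls
have at most $4^n$ geometric permutations, whatever the dimension.

\medskip

We made no attempt to optimize the constants, and we do not know the
best constant in Theorem~\ref{the:main} even in the plane.
Theorem~\ref{the:helly} is tight in~$\gamma$ for each fixed~$d$, but
it leaves the joint dependence open. Is
$h(d,\gamma)=O(d+\sqrt\gamma)$?

\begin{thebibliography}{99}

\bibitem{ak} A.~Asinowski and M.~Katchalski. Forbidden families of
  geometric permutations in $\R^d$. \emph{Discrete Comput. Geom.}
  34:1--10, 2005.

\bibitem{bgp} C.~Borcea, X.~Goaoc, and S.~Petitjean. Line transversals
  to disjoint balls. \emph{Discrete Comput. Geom.} 39:158--173, 2008.

\bibitem{cghp} O.~Cheong, X.~Goaoc, A.~Holmsen, and S.~Petitjean.
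  Helly-type theorems for line transversals to disjoint unit balls.
  \emph{Discrete Comput. Geom.} 39:194--212, 2008.

\bibitem{cgn} O.~Cheong, X.~Goaoc, and H.-S.~Na. Geometric
  permutations of disjoint unit spheres. \emph{Comput. Geom.}
  30:253--270, 2005.

\bibitem{cgg} \'E.~Colin de Verdi\`ere, G.~Ginot, and X.~Goaoc. Helly
  numbers of acyclic families. \emph{Adv. Math.} 253:163--193, 2014.
  arXiv:1101.6006.

\bibitem{danzer} L.~Danzer. \"Uber ein Problem aus der
  kombinatorischen Geometrie. \emph{Arch. Math.} 8:347--351, 1957.

\bibitem{gpw} J.~E. Goodman, R.~Pollack, and R.~Wenger. Geometric
  transversal theory. In \emph{New Trends in Discrete and
    Computational Geometry}, pages 163--198. Springer, 1993.

\bibitem{hcgy} J.-S.~Ha, O.~Cheong, X.~Goaoc, and J.~Yang. Geometric
  permutations of non-overlapping unit balls revisited. \emph{Comput.
    Geom.} 53:36--50, 2016. arXiv:1407.0795.

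\bibitem{hadwiger} H.~Hadwiger. \"Uber Eibereiche mit gemeinsamer
  Treffgeraden. \emph{Portugal. Math.} 16:23--29, 1957.

\bibitem{hxc} Y.~Huang, J.~Xu, and D.~Z. Chen. Geometric permutations
  of higher dimensional spheres. \emph{Comput. Geom.} 29:47--60, 2004.

\bibitem{klz} M.~Katchalski, T.~Lewis, and J.~Zaks. Geometric
  permutations for convex sets. \emph{Discrete Math.} 54:271--284,
  1985.

\bibitem{ksz} M.~Katchalski, S.~Suri, and Y.~Zhou. A constant bound
  for geometric permutations of disjoint unit balls. \emph{Discrete
    Comput. Geom.} 29:161--173, 2003.

\bibitem{klee} V.~Klee. Common secants for plane convex sets.
  \emph{Proc. Amer. Math. Soc.} 5:639--641, 1954.

\bibitem{sms} S.~Smorodinsky, J.~S.~B. Mitchell, and M.~Sharir. Sharp
  bounds on geometric permutations of pairwise disjoint balls in
  $\R^d$. \emph{Discrete Comput. Geom.} 23:247--259, 2000.

\bibitem{stankova} Z.~Stankova. Forbidden subsequences. \emph{Discrete
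    Math.} 132:291--316, 1994.

\bibitem{zs} Y.~Zhou and S.~Suri. Geometric permutations of balls with
  bounded size disparity. \emph{Comput. Geom.} 26:3--20, 2003.

\end{thebibliography}

\appendix

\section{A Steiner-type formula}
\label{sec:steiner}

It is classical that the volume of the Minkowski sum of a convex body
and the unit cube is the sum of the volumes of the coordinate
projections of the body. The set $f_\M(K)$ in Lemma~\ref{lem:packing}
need not be convex, but the usual proof applies to it.

\begin{lemma}\label{lem:steiner}
  Let $K\subset\R^d$ be non-empty, compact and convex, and let each of
  $f_1,\dots,f_m\colon\R^d\to\R$ be a continuous increasing function
  of a linear form. Write $f_I=(f_i)_{i\in I}$ and
  $[m]=\{1,\dots,m\}$. Then
  \[
  \vol_m\big(f_{[m]}(K)+[0,1]^m\big)
  =\sum_{I\subseteq[m]}\vol_{|I|}f_I(K),
  \]
  where the term for $I=\emptyset$ is one.
\end{lemma}
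\begin{proof}
  For $J\subseteq I\subseteq[m]$, let $S(I,J)\subseteq\R^I$ be the sum
  of $f_I(K)$ and the unit cube in the coordinates~$J$. This is a
  compact set; let $W(I,J)$ be its $|I|$-dimensional volume. Take
  $j\in I\setminus J$, and fix a value $y_i$ for each $i\in
  I\setminus\{j\}$. The point $(y_i)_{i\in I}$ lies in $S(I,J)$ if and
  only if $y_j\in f_j(K^*)$, where
  \[
  K^*=\big\{v\in K : f_i(v)\in[y_i-1,y_i]\text{ for }i\in J,\quad
  f_i(v)=y_i\text{ for }i\in I\setminus(J\cup\{j\})\big\}.
  \]
  The set $K^*$ is convex, so $f_j(K^*)$ is empty or an interval.
  Adding the unit segment in direction~$j$ thus lengthens every
  non-empty fiber of $S(I,J)$ in that direction by exactly one. The
  projection of $S(I,J)$ along this direction is
  $S(I\setminus\{j\},J)$, and Fubini's theorem gives
  \[
  W(I,J\cup\{j\})=W(I,J)+W(I\setminus\{j\},J).
  \]
  Applying this once for each coordinate yields
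  $W([m],[m])=\sum_{I\subseteq[m]}W(I,\emptyset)$.
\end{proof}

\end{document}
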